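\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}[proposition]{Example}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kasten}{\hfill$\Box$\par\medskip}

\title{Area Bounds and Minimizers for Submanifolds\\ with Orthogonal Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $m$-dimensional surfaces in a bounded $C^2$ domain of $\R^n$ which meet its
boundary at a right angle. For all $m\geq2$ and $p\geq1$ we determine the domains in
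which the area of a connected surface is bounded linearly by the $L^p$ integral of its
second fundamental form. For $p<m$ these are the domains without orthogonal slices.
For $p\geq m$ the condition is that no orthogonal slice has a fundamental group with an
infinite sofic quotient, and then the Betti numbers are bounded as well. We also prove
that in every domain the $L^p$ curvature has a minimizer among integer rectifiable
orthogonal varifolds, for all $p\geq m\geq2$. Kuwert and M\"uller had obtained this for
$m=p=2$ and domains of class $C^3$.
\end{abstract}

\section{Introduction}

Throughout the paper $\Omega\subset\R^n$ is a bounded domain of class $C^2$ with boundary
$S$ and interior unit normal $\nu$, and $2\leq m\leq n-1$. Following Kuwert and M\"uller
\cite{KM}, we write ${\bf S}^m_\perp(\Omega)$ for the class of $C^1$ immersions
$f:\Sigma\to\overline\Omega$ of compact $m$-manifolds which are $C^2$ in the interior, map
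the (possibly empty) boundary into $S$, and have $\nu$ as their interior co-normal. We ask
two questions about the energy
$$
\int_\Sigma|A|^p\,d\mu,\qquad 1\leq p<\infty,
$$
where $A$ is the second fundamental form: when does it control the area, and when does it
have a minimizer? Both answers involve the flat members of the class.

\begin{definition}[Slices, \cite{KM}]
Let $E=z+P$ be an affine $m$-plane. A component $\Delta$ of the interior of
$\overline\Omega\cap E$ relative to $E$ is an orthogonal slice if $\nu\in P$ along
$\partial\Delta$.
\end{definition}

Theorem 1 of \cite{KM} states that in the absence of orthogonal slices
\begin{equation}\label{eqKM}
|\Sigma|+|\partial\Sigma|\leq C\int_\Sigma|A|^p\,d\mu
\quad\mbox{ for all }\Sigma\in{\bf S}^m_\perp(\Omega).
\end{equation}
A slice violates (\ref{eqKM}), but the area might still be controlled up to an additive
constant. For $m=p=2$ this is shown in \cite[Theorem 3]{KM} with the Gau{\ss}-Bonnet
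formula, provided that all orthogonal slices are disks. We decide the question for all
$m$, $p$ and $\Omega$. The answer uses a notion due to Gromov and Weiss \cite{Gro,Wei}.

\begin{definition}[Sofic Groups]\label{defsofic}
A countable group $Q$ is sofic if there are finite sets $Y_k$ and maps
$\Theta_k:Q\to{\rm Sym}(Y_k)$ with the following properties. For all $g,g'\in Q$ the
proportion of $y\in Y_k$ with $\Theta_k(gg')y=\Theta_k(g)\Theta_k(g')y$ tends to one, and
for $g\neq1$ the proportion of fixed points of $\Theta_k(g)$ tends to zero.
\end{definition}

For instance, amenable groups and residually finite groups are sofic.

\begin{theorem}[Area Bounds]\label{thmarea}
For $1\leq p<\infty$ the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] There is a constant $C<\infty$ such that all connected
$\Sigma\in{\bf S}^m_\perp(\Omega)$ satisfy
\begin{equation}\label{eqmain}
|\Sigma|+|\partial\Sigma|\leq C\Big(1+\int_\Sigma|A|^p\,d\mu\Big).
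\end{equation}
\item[{\rm(b)}] Either $p<m$ and $\Omega$ has no orthogonal slice, or $p\geq m$ and there is
no orthogonal slice $\Delta$ for which $\pi_1(\Delta)$ has an infinite sofic quotient.
\end{itemize}
\end{theorem}

In particular (\ref{eqmain}) holds for $p\geq m$ whenever the orthogonal slices have finite
fundamental groups, for example in every convex domain. For $m=2,3$ and $p\geq m$,
condition (b) says that all orthogonal slices are simply connected, because a $C^2$ domain
in $\R^2$ or $\R^3$ is simply connected unless its first Betti number is positive. For
$m\geq5$ the condition cannot be replaced by finiteness of $\pi_1(\Delta)$, see Section 6.

Sofic groups enter as follows. A surface with much more area than curvature looks, outside
a small part, like a covering of orthogonal slices with many sheets. The fundamental group
of a slice therefore acts approximately on the set of sheets. Conversely, an approximate
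action can be realized by a surface which is curved only at the defects of the action.

The bound for the Euler characteristic in \cite{KM}, which concerns $m=p=2$, extends to all
dimensions. Let $b(\Sigma)$ be the sum of the Betti numbers over any field.

\begin{theorem}[Topology Bounds]\label{thmtopology}
Let $p\geq m$. If condition {\rm(b)} holds, then $b(\Sigma)$ may be added to the left hand
side of {\rm(\ref{eqmain})}. If there are no orthogonal slices, it may be added to the left
hand side of {\rm(\ref{eqKM})}.
\end{theorem}

Several other papers bound area by curvature. Mondino \cite{Mon} treats varifolds in a
Riemannian manifold which carries no varifold of zero curvature, and Bangert and Kuwert
\cite{BK} treat surfaces in a manifold without totally geodesic surfaces. Kuwert and Zhang
\cite{KZ} prove an analogue of (\ref{eqKM}) for a prescribed boundary which lies in no
$m$-plane. These bounds come from excluding the flat objects, whereas we have to study the
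surfaces which accumulate on them. We take from \cite{Mon,KM} the first step of dividing by
the area and passing to a limit. For related boundary problems see Wang and Zhang \cite{WZ}
on capillary varifolds, and Gao, Wang and Zhu \cite{GWZ} on compactness of free boundary
surfaces with bounded area.

The minimization problem is posed for curvature varifolds in the sense of Hutchinson
\cite{Hut} and Mantegazza \cite{Man}.

\begin{definition}[Orthogonal Varifolds, \cite{KM}]
An $m$-varifold $V$ supported in $\overline\Omega$ belongs to ${\bf CV}^m_\perp(\Omega)$ if
there are $B\in L^1(V)$, with values in the $\R^n$-valued bilinear forms on $\R^n$, and an
$(m-1)$-varifold $\Gamma$ in $S$, such that for all
$\phi\in C^1(\R^n\times\R^{n\times n},\R^n)$
\begin{equation}\label{eqweak}
\int\big(D_P\phi\cdot B+\langle\tr B,\phi\rangle+\langle D_x\phi,P\rangle\big)\,dV
=-\int\langle\nu(x),\phi(x,\R\nu(x)\oplus Q)\rangle\,d\Gamma(x,Q).
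\end{equation}
Here $D_P\phi\cdot B=\partial_{P^k_j}\phi^i\,B^k_{ij}$. The subclass of integer rectifiable
varifolds is ${\bf ICV}^m_\perp(\Omega)$.
\end{definition}

\begin{theorem}[Minimizers]\label{thmexistence}
The infimum
$$
\varkappa_{m,p}(\Omega)=\inf\Big\{\int|B|^p\,dV:\ V\in{\bf ICV}^m_\perp(\Omega),\ V\neq0\Big\}
$$
is attained for every $p\in[m,\infty)$, and
$\varkappa_{m,m}(\Omega)<\beta_m:=\frac12(2m)^{m/2}|\Sp^m|$. For $1\leq p<m$ it is zero, and
it is attained if and only if $\Omega$ has an orthogonal slice.
\end{theorem}

The substantial case is the scale invariant one, $p=m$, where $\beta_m$ is the energy of a
half sphere. Theorem 5 of \cite{KM} covers $m=p=2$ for domains of class $C^3$. It is pointed
out there that higher dimensions require knowing that the round sphere minimizes $L^m$
curvature among varifolds. We prove this in a form which includes the boundary, so that no
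reflection across $S$ is needed. Below $H^\perp$ is the component of $H$ normal to $V$.

\begin{theorem}[Lower Bound]\label{thmgauss}
Let $V\neq0$ be an integer rectifiable $m$-varifold in $\R^n$ with compact support and weight
$\mu$. Assume that for all $X\in C^1_c(\R^n,\R^n)$
\begin{equation}\label{eqfirst}
\int{\rm div}_PX\,d\mu=-\int\langle H,X\rangle\,d\mu-\int\langle\nu,X\rangle\,d\sigma,
\end{equation}
where $H\in L^m(\mu)$, $\sigma$ is a Radon measure, and $\nu$ is any continuous unit vector
field on $\spt\sigma$. Put
$\Xi=\{\xi\in\Sp^{n-1}:\langle\xi,\nu\rangle>0\mbox{ on }\spt\sigma\}$. Then
$$
\int|H^\perp|^m\,d\mu\geq m^m\,|\Sp^m|\,\frac{|\Xi|}{|\Sp^{n-1}|}.
$$
\end{theorem}

Spheres and half spheres give equality. For smooth closed submanifolds this is Chen's
inequality \cite{Che}, proved by the Gau{\ss} map method of Chern and Lashof \cite{CL}.
Almgren \cite{Alm} applied that method to varifolds of bounded mean curvature, and Santilli
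\cite{San19} studied the underlying Lusin property in that setting. The case $\sigma=0$,
$n=m+1$ of Theorem \ref{thmgauss} is due to Menne \cite[24.1]{Men23}. A related sharp result
in any codimension is Santilli's isoperimetric inequality \cite{San26}. What we add is a
direct proof of the Lusin property for $H\in L^m$, in any codimension and with boundary.
We do not address the regularity of the minimizers.

Section 3 describes pieces of surfaces with small $L^m$ curvature. Theorems \ref{thmarea} and
\ref{thmtopology} are proved in Section 4, and Theorems \ref{thmexistence} and \ref{thmgauss}
in Section 5. Section 6 contains examples.

\section{Preliminaries}

A plane $P\in G(m,n)$ is identified with its orthogonal projection, and an affine plane $z+P$
with the pair $(P,P^\perp z)$. This defines the distance $|E-E'|$ of affine planes. The signed
distance $d_S$, positive in $\Omega$, is of class $C^2$ near $S$. The closure of an orthogonal
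slice is a compact $C^2$ manifold with boundary, since its plane is transversal to $S$ along
the boundary. A varifold $V\in{\bf ICV}^m_\perp(\Omega)$ satisfies (\ref{eqfirst}), where $P=P(x)$
is the approximate tangent plane, $H=\tr B$, and $\sigma$ is the weight of $\Gamma$.

We use the following results of \cite{KM}, numbered as in the arXiv version.
\begin{itemize}
\item[(K1)] (Section 2) Any $\Sigma\in{\bf S}^m_\perp(\Omega)$ with $A\in L^1$ induces an element
of ${\bf ICV}^m_\perp(\Omega)$, with $|B|^2=2|A|^2$ and $\Gamma$ induced by $\partial\Sigma$. The same
computation gives (\ref{eqweak}) for a component of $f^{-1}(O)$, where $O$ is open, and test
fields with compact support in $O$.
\item[(K2)] (Lemma 2.6) One has ${\bf M}(\Gamma)\leq C({\bf M}(V)+\|B\|_{L^1(V)})$.
\item[(K3)] (Theorem 7) If $V\in{\bf CV}^m_\perp(\Omega)$ has $B=0$, then for $V$-a.e. $(z,P)$ the
point $z$ lies in an orthogonal slice contained in $z+P$.
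\item[(K4)] (Theorem 4, Lemma 2.8) If there are no orthogonal slices, then
${\bf M}(V)+{\bf M}(\Gamma)\leq C\int|B|^p\,dV$. For $p>1$, a sequence in ${\bf CV}^m_\perp(\Omega)$ with
bounded mass and bounded $\int|B|^p\,dV$ subconverges in this class, and the energy is lower
semicontinuous.
\item[(K5)] (Lemma 7.1) Let $\eta$ be an even mollifier supported in the unit ball. For
$\psi\in C^1$ the function ${\cal R}\psi(z,t)=t\int\eta(y)\psi(z-ty)\,dy$ is of class $C^2$, with
$\|{\cal R}\psi\|_{C^2}\leq C\|\psi\|_{C^1}$ on $|t|\leq1$. At $t=0$ one has ${\cal R}\psi=0$ and
$\partial_t{\cal R}\psi=\psi$.
\end{itemize}
We also need the Sobolev inequality of Allard \cite[Section 7]{All} and Michael and Simon
\cite{MS}. For integer rectifiable $V$ with locally bounded first variation and compactly
supported $w\geq0$ of class $C^1$, it reads
\begin{equation}\label{eqsobolev}
\|w\|_{L^{\frac m{m-1}}(\mu)}\leq C(n)\Big(\int|P\nabla w|\,d\mu+\int w\,d\|\delta V\|\Big).
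\end{equation}
In (\ref{eqfirst}) and (\ref{eqsobolev}) we may use truncated functions $w=(t-u)_+$, by smoothing
the truncation.

\begin{lemma}[density]\label{lemdensity}
There are $r_0,c_0>0$, depending on $n$ and $\Omega$, with the following property. Let $V$ be
integer rectifiable, $z\in\spt\mu$ and $r\leq r_0$. Assume {\rm(\ref{eqfirst})} in $B_r(z)$, with
$\spt\sigma\subset S$ and $\nu$ the normal of $S$. Then
$$
\mu(B_r(z))\geq c_0r^m\quad\mbox{ or }\quad\int_{B_r(z)}|H|^m\,d\mu\geq c_0.
$$
\end{lemma}

{\em Proof. }For small $r_0$ there is a unit vector $\xi$ with $\langle\xi,\nu\rangle\geq\frac12$ on
$S\cap B_r(z)$. Let $w=(t-|x-z|)_+$ with $t<r$. Testing with $w\xi$ gives
$\int w\,d\sigma\leq2\int(|P\nabla w|+w|H|)\,d\mu$. If $H$ is small in $L^m$, then the terms
with $H$ in (\ref{eqsobolev}) are absorbed, and $\|w\|_{L^{m/(m-1)}}\leq C\mu(B_t(z))$. The
positive function $F(t)=\int w\,d\mu$ has derivative $\mu(B_t(z))$ a.e., so H\"older's
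inequality yields $F\leq C(F')^{1+1/m}$. Hence $ct^{m+1}\leq F(t)\leq t\,\mu(B_t(z))$. \kasten

\begin{lemma}\label{lemalgebra}
Any $V\in{\bf CV}^m_\perp(\Omega)$ satisfies $|P^\perp\tr B|^2\leq\frac m2|B|^2$ almost everywhere.
\end{lemma}

{\em Proof. }We follow \cite[5.2.4]{Hut}. Test (\ref{eqweak}) with $\varphi(x,P)g(P)e_i$, where
$\varphi$ is arbitrary and $g$ is an entry of $P-P^{\rm T}$ or of $P^2-P$. As $g=0$ on $G(m,n)$, only
the first term remains. It follows that $B_v=B(v,\cdot)$ is symmetric with $PB_v+B_vP=B_v$,
so $B_v$ interchanges $P$ and $P^\perp$. For an orthonormal basis $\tau_\alpha$ of $P$ we get
$P^\perp\tr B=\sum_\alpha B_{\tau_\alpha}\tau_\alpha$ and
$|B_{\tau_\alpha}\tau_\alpha|^2\leq\frac12|B_{\tau_\alpha}|^2$. Now apply the Cauchy-Schwarz
inequality. \kasten

\section{The Case of Small Curvature}

In this section $\Sigma\in{\bf S}^m_\perp(\Omega)$ is connected and $A\in L^m$. An $L^m$ bound is too
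weak to write $\Sigma$ locally as a graph, so we work with the Morse theory of distance
functions, in the following standard form \cite{Mil,JR}.
\begin{itemize}
\item[(M)] Let $g\in C^1(\Sigma)$ be $C^2$ in the interior, and let $U$ be a union of components of
$\{g<c\}$. Assume that $\partial_\nu g<0$ on $\overline U\cap\partial\Sigma$ and that the critical points
in $\overline U$ are nondegenerate. Then $U$ has the homotopy type of a complex with one $i$-cell for
each critical point of index $i$ in $U$.
\end{itemize}
The boundary contributes no cells because $-\nabla g$ points inward. The statement reduces
to the smooth case by approximating $g$ in $C^1$, and in $C^2$ near its critical points.

We call $b\in\R^n$ {\em $\varrho$-admissible} if $\langle b-z,\nu(z)\rangle>0$ for all
$z\in S\cap\overline B_\varrho(b)$. Then $g=\frac12|f-b|^2$ satisfies the boundary condition in (M) on
$f^{-1}(\overline B_\varrho(b))$. An interior point $x$ is critical for $g$ if and only if $b=f(x)+y$
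with $y$ normal at $x$. The Hessian is then $I-A_y$, where $A_y=\langle A,y\rangle$, and
$J=|\det(I-A_y)|$ is the Jacobian of the {\em normal map} $(x,y)\mapsto f(x)+y$. We have
\begin{equation}\label{eqjacobian}
I-A_y>0\mbox{ and }J\geq2^{-m}\ \mbox{ if }|y||A|<\tfrac12,\qquad
J\leq(3|y||A|)^m\ \mbox{ otherwise.}
\end{equation}

\begin{lemma}[counting]\label{lemcount}
Let $O\subset\Sigma$ be open and $\varrho>0$. There is an integer valued function $N\geq0$ on $\R^n$
with $\int N\,db\leq C(n)\varrho^n\int_O|A|^m\,d\mu$, such that the following holds for almost every
$\varrho$-admissible $b$. If $U\subset O$ is a union of $j$ components of $f^{-1}(B_\varrho(b))$, then
$|f-b|^2$ has at most $j+N(b)$ critical points in $U$.
\end{lemma}

{\em Proof. }Let $N(b)$ be twice the number of interior critical points in $O$ with $|y|<\varrho$ and
$|y||A|\geq\frac12$. The integral bound follows from (\ref{eqjacobian}) and the area formula. By
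Sard's theorem, (M) applies for almost every admissible $b$. If $c_i$ counts the critical points of
index $i$ in $U$, then $c_0\leq j+c_1$, and $\sum_{i\geq1}c_i\leq\frac12N(b)$ by (\ref{eqjacobian}).
\kasten

\begin{lemma}[local area bound]\label{lemarea}
Let $0<h\leq\varrho$, and assume that all points of $B_{2h}(a)$ are $(\varrho+2h)$-admissible. Let $U$
be a union of $j$ components of $f^{-1}(B_\varrho(a))$, and let $O$ be the union of the components of
$f^{-1}(B_{\varrho+4h}(a))$ which meet $U$. Then
$$
|U|\leq C(n,\varrho/h)\,h^m\Big(j+\int_O|A|^m\,d\mu\Big).
$$
\end{lemma}

{\em Proof. }Split the part of $U$ where $|A|<\frac1{4\varrho}$ into $U'$, where $|P(f-a)|<h$, and
$U''$, where $|P(f-a)|\geq h$. The rest of $U$ has area at most $(4\varrho)^m\int_U|A|^m\,d\mu$.

For $b\in B_{2h}(a)$, the set $U$ is covered by at most $j$ components of $f^{-1}(B_{\varrho+2h}(b))$,
all contained in $O$. If $x\in U'$ and $y$ is normal at $x$ with $|y-P^\perp(a-f(x))|<h$, then
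$f(x)+y\in B_{2h}(a)$ and $|y||A|<\frac12$. The area formula, (\ref{eqjacobian}) and Lemma
\ref{lemcount} give
$$
c\,h^{n-m}|U'|\leq\int_{B_{2h}(a)}(j+N(b))\,db\leq C\Big(h^nj+\varrho^n\int_O|A|^m\,d\mu\Big).
$$
Next test the first variation of $U$ with
$X=(e^{-\lambda|x-a|^2}-e^{-\lambda\varrho^2})_+\,(a-x)$, where $\lambda=2m/h^2$. Since
$\langle\nu,X\rangle\geq0$ on $S$, we obtain
$$
\int_U\big(2\lambda|P(f-a)|^2-m-\varrho|H|\big)\,e^{-\lambda|f-a|^2}\,d\mu\leq0.
$$
On $U''$ the bracket is at least $2m$. Therefore
$$
2m\,e^{-\lambda\varrho^2}|U''|\leq\int_{U\setminus U''}(m+\varrho|H|)\,d\mu
\leq C|U'|+C\varrho^m\int_U|A|^m\,d\mu,
$$
and the lemma follows. \kasten

\begin{remark}{\em If $\Omega$ is convex, then all its points are admissible for any radius.
Lemma \ref{lemarea} then gives $|\Sigma|\leq C(1+\int_\Sigma|A|^m\,d\mu)$ with a constant depending only
on $n$, the inradius and the diameter.}
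\end{remark}

We now fix $h>0$ and $R=10^4h\leq r_0$, so small that
\begin{itemize}
\item[(H1)] every point $b$ with $d_S(b)\geq h$ is $5R$-admissible,
\item[(H2)] every point of $\overline\Omega$ is at distance at most $3h$ from a point with $d_S\geq3h$.
\end{itemize}
Both hold for all small $h$. For (H1) note that
$d_S(b)\leq\langle b-z,\nu(z)\rangle+C|b-z|^2$ for $z\in S$ and $b$ near $z$. Constants may from now
on depend on $h$.

Let $d_\Sigma(x,y)$ be the infimum of ${\rm diam}\,f(\gamma)$ over paths $\gamma$ from $x$ to $y$. This is a
metric which induces the topology of $\Sigma$, and we denote its open balls by $D(x,r)$. Let
$U(x,r)$ be the component of $f^{-1}(B_r(f(x)))$ containing $x$. Then
$D(x,r)\subset U(x,r)\subset D(x,2r)$, so Lemma \ref{lemdensity} implies
\begin{equation}\label{eqlower}
|D(x,25h)|+\int_{D(x,25h)}|A|^m\,d\mu\geq c>0.
\end{equation}
Finally we put $E(y)=f(y)+T_y\Sigma$.

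\begin{proposition}[flat sheets]\label{propflat}
For any $\delta>0$ there is $\ve(\delta)\in(0,1)$ with the following property. If
$\int_{U(x,3R)}|A|^m\,d\mu\leq\ve(\delta)$, then there is an affine $m$-plane $E_x$ such that, with
$D=D(x,R/5)$,
\begin{itemize}
\item[{\rm(1)}] $\dist(f,E_x)\leq\delta$ on $D$, and $\int_D|E(y)-E_x|\,d\mu(y)\leq\delta$;
\item[{\rm(2)}] $d_\Sigma(y,y')\leq2|f(y)-f(y')|+10h$ for all $y,y'\in D$;
\item[{\rm(3)}] if $w\in\overline\Omega$ satisfies $|w-f(x)|\leq R/20$ and $\dist(w,E_x)\leq h$, then
$|f(y)-w|<8h$ for some $y\in D$;
\item[{\rm(4)}] $c\leq|D(x,25h)|\leq|D|\leq C$, with $c,C>0$ independent of $\delta$.
\end{itemize}
\end{proposition}

{\em Proof. }By (H1), (H2) and Lemma \ref{lemarea} with $\varrho=R+3h$ we have $|U(x,R)|\leq C$.
Together with (\ref{eqlower}) this proves (4). For the other claims, consider surfaces
$f_k:\Sigma_k\to\overline\Omega$ and points $x_k$ with $\int_{U(x_k,3R)}|A|^m\,d\mu\to0$. It suffices to
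verify (1)--(3) for large $k$ along a subsequence.

We may assume that $z_k=f_k(x_k)\to z_0$ and that $U_k=U(x_k,R)$ converges to a varifold $W$. Put
$K=\spt\mu_W\cap B_R(z_0)$. By Lemma \ref{lemdensity}, $K$ is exactly the set of accumulation points in
$B_R(z_0)$ of sequences $f_k(y_k)$ with $y_k\in U_k$. In particular $z_0\in K$. Let
$$
{\cal A}=\{b\in B_{R/4}(z_0):d_S(b)>h\},
$$
a nonempty open set. For $b\in{\cal A}$ let $U_{k,b}$ be the component of $f_k^{-1}(B_{2R}(b))$ containing
$x_k$. For large $k$ we have $U_k\subset U_{k,b}\subset U(x_k,3R)$. By Lemma \ref{lemcount}, for almost
every $b\in{\cal A}$ the function $|f_k-b|^2$ has at most $N_k(b)$ critical points in $U_{k,b}$ besides one
absolute minimum, where $\int N_k\,db\to0$.

\medskip\noindent
{\bf Step 1:} {\em Proof of (2).} Let $y,y'\in U_k$ have images in $\overline B_{R/5}(z_k)$. By (H2) and
$\int N_k\,db\to0$, there is $b\in{\cal A}$ with $|b-f_k(y)|<5h$ for which $U_{k,b}$ contains only one
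critical point. Put $s=|f_k(y)-f_k(y')|+5h<2R$. Each component of $U_{k,b}\cap f_k^{-1}(B_s(b))$ contains a
minimum point of $|f_k-b|$, which is interior since $b$ is admissible. So this set is connected. It
contains $y$ and $y'$, hence $d_{\Sigma_k}(y,y')\leq2s$.

\medskip\noindent
{\bf Step 2:} {\em If $(z,P)\in\spt W$, $z\in K$, $a\in{\cal A}$ and $P(a-z)=0$, then $|a-z|=\dist(a,K)$.}
Otherwise choose $\theta>0$ with $\dist(a,K)<|a-z|-4\theta$ and $B_\theta(a)\subset{\cal A}$. The set of
$x\in U_k$ with
$$
|f_k(x)-z|<\theta,\qquad|P(x)(a-f_k(x))|<\tfrac\theta2,\qquad|A(x)|<\tfrac1{4R}
$$
has area bounded below as $k\to\infty$. For such $x$, the normal vectors $y$ with
$b=f_k(x)+y\in B_\theta(a)$ fill a ball of radius at least $\theta/2$, and $J\geq2^{-m}$ there. For large
$k$ we have $|f_k(x)-b|>|a-z|-2\theta>\dist(b,f_k(U_k))$. So $x$ is a critical point of $|f_k-b|^2$ but not
an absolute minimum in $U_{k,b}$. The area formula shows that $\int N_k\,db$ is bounded below, a
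contradiction.

\medskip\noindent
{\bf Step 3:} {\em Let $(z,P)\in\spt W$ with $z\in B_{R/4}(z_0)$, and let $a\in{\cal A}$. If $z'$ is the
projection of $a$ onto $E=z+P$, then $(z',P)\in\spt W$.}
Let $\psi\geq0$ be a smooth function on the affine planes with $\psi(E)>0$, and write $\psi$ also for the
function $(x,P')\mapsto\psi(x+P')$. Put $s=|x-a|^2$ and let $s_*<R^2/4$ be the minimum of $s$ on
$\spt(\psi W)$. For $s_0\in(s_*,R^2/4)$ we test (\ref{eqweak}) on $U_k$ with
$\phi=\psi\,(s_0-s)_+^2\,(a-x)$. The factor $\psi$ is constant when $x$ moves along $P'$. The right hand
side is nonpositive, and the terms with $B$ tend to zero. Hence
$$
\int\psi\,(s_0-s)_+\big(4|P'(x-a)|^2-m(s_0-s)\big)\,dW(x,P')\leq0.
$$
So $\spt(\psi W)$ contains a point with $s<s_0$ and $4|P'(x-a)|^2\leq m(s_0-s_*)$. Let $s_0\searrow s_*$, and
then let $\spt\psi$ shrink to $E$. We obtain $(x,P)\in\spt W$ with $x\in E$ and $P(x-a)=0$, that is $x=z'$.

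\medskip\noindent
{\bf Step 4:} {\em Conclusion.} In Step 3 we have $|z'-a|<R/2$, so $z'\in K$. Step 2 now gives
\begin{equation}\label{eqdistance}
\dist(a,E)=\dist(a,K)\quad\mbox{ for all }a\in{\cal A}.
\end{equation}
The polynomial $\dist(\cdot,E)^2$ is determined by its values on an open set. Thus $E=z+P$ is the same
plane for all $(z,P)\in\spt W$ with $z\in B_{R/4}(z_0)$. We take $E_{x_k}=E$. Claim (1) follows from the
description of $K$ and from varifold convergence. For $w$ as in (3), choose $a\in{\cal A}$ with $|a-w|\leq3h$.
Then (\ref{eqdistance}) gives $\dist(w,K)\leq7h$. For large $k$, uniformly in $w$, there is thus $y\in U_k$ with
$|f_k(y)-w|<8h$. By Step 1 we have $d_{\Sigma_k}(x_k,y)\leq R/10+26h<R/5$. \kasten

\section{Area and Topology Bounds}

{\em Proof of Theorem \ref{thmarea}, (b) implies (a). }For $p<m$ this is (\ref{eqKM}). Let $p\geq m$. In view
of (K2) and Young's inequality, it is enough to prove $|\Sigma|\leq C(1+\int_\Sigma|A|^m\,d\mu)$. If this fails,
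there are connected surfaces $f:\Sigma_k\to\overline\Omega$ with
$$
M_k:=|\Sigma_k|\to\infty\quad\mbox{ and }\quad{\cal E}_k:=\int_{\Sigma_k}|A|^m\,d\mu=o(M_k).
$$
We mostly suppress the index $k$. Constants are independent of $k$.

\medskip\noindent
{\bf Step 1:} {\em Choice of a slice.} By (K2), a subsequence of $\Sigma_k/M_k$ and $\partial\Sigma_k/M_k$
converges to a pair $V,\Gamma$. It satisfies (\ref{eqweak}) with $B=0$, and ${\bf M}(V)=1$. By (K3) there is an
orthogonal slice $\Delta$, in a plane $E_0=z_0+P_0$, such that $z_0\in\Delta$ and $(z_0,P_0)\in\spt V$.

As $E_0$ is transversal to $S$ along $\partial\Delta$, there is $h_0>0$ such that any point of
$\overline\Omega\cap E_0$ within distance $h_0$ of $\overline\Delta$ belongs to $\overline\Delta$. We fix $h$ as in
Section 3, so small that $49h\leq h_0$ and that the sets $O_v=\overline\Delta\cap B_{60h}(v)$,
$v\in\overline\Delta$, are connected. By compactness there is $\tau_0>0$ such that every plane $E$ with
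$|E-E_0|<\tau_0$ satisfies $\dist(\cdot,E)\leq h$ on $\overline\Delta$ and
\begin{equation}\label{eqtrap}
z\in\overline\Omega,\quad\dist(z,E)\leq\tau_0,\quad\dist(z,\overline\Delta)\leq h_0
\quad\Longrightarrow\quad\dist(z,\overline\Delta)<h.
\end{equation}
Cover $\overline\Delta$ by finitely many balls $B_h(v)$ with $v\in\overline\Delta$, one of the centers being
$v_0=z_0$. Let $T$ be the nerve of the corresponding sets $O_v$. Since these are connected, any edge loop of
$T$ is traced by a loop in $\overline\Delta$. Hence $\pi_1(T)$ is a quotient of $\pi_1(\Delta)$, and it has no
infinite sofic quotient.

\medskip\noindent
{\bf Step 2:} {\em Marking the sheets.} Let $\delta_k\to0$ so slowly that
${\cal E}_k/\ve_k=o(M_k)$, where $\ve_k=\ve(\delta_k)$. Call $x\in\Sigma_k$ {\em regular} if Proposition
\ref{propflat} applies with $\delta=\delta_k$. Below, (1)--(4) refer to that proposition. For each vertex $v$
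choose a maximal subset of $f^{-1}(B_{8h}(v))$ with mutual distances $d_\Sigma\geq50h$. Its elements are the
{\em $v$-markers}. By (\ref{eqlower}) there are at most $CM_k$ of them.

Choose $a_v$ with $|a_v-v|\leq3h$ and $d_S(a_v)\geq3h$. Let $I_v$ be the union of the components of
$f^{-1}(B_{4R}(a_v))$ on which $\int|A|^m\,d\mu>\ve_k$. There are at most ${\cal E}_k/\ve_k$ such components, so
$|I_v|=o(M_k)$ by Lemma \ref{lemarea}. If a $v$-marker $x$ is not regular, then $U(x,3R)\subset I_v$. By
(\ref{eqlower}), only $o(M_k)$ markers are not regular.

By averaging we find $\tau=\tau_k\in(\tau_0/2,\tau_0)$ such that only $o(M_k)$ regular markers satisfy
$\big||E_x-E_0|-\tau\big|\leq\sqrt{\delta_k}$. Define
$$
X_v=\{x:\ x\mbox{ is a regular $v$-marker and }|E_x-E_0|<\tau\}.
$$
We claim that $\#X_{v_0}\geq cM_k$. The set
$G=\{y:|f(y)-v_0|<h,\ |E(y)-E_0|<\tau_0/4\}$ has area at least $cM_k$, because $(z_0,P_0)\in\spt V$. It is covered
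by the balls $D(x,50h)$ around the $v_0$-markers. The balls with irregular center lie in $I_{v_0}$. By (1), a ball
with regular center $x\notin X_{v_0}$ meets $G$ in area at most $4\delta_k/\tau_0$. These two kinds of balls thus
cover only area $o(M_k)$ of $G$. The remaining ones have area at most $C$ by (4), and the claim follows.

\medskip\noindent
{\bf Step 3:} {\em Transition maps.} If $x$ is regular, then $D(x,R/5)$ contains at most one $w$-marker for each
$w$, since by (2) two of them would have distance at most $42h$. Now let $x\in X_v$ and let $w$ be adjacent to $v$,
so that $|v-w|<120h$. By (3) there is $y\in D(x,R/5)$ with $f(y)\in B_{8h}(w)$, and (2) gives
$d_\Sigma(x,y)\leq282h$. So there is a unique $w$-marker $\Theta_{vw}x$ with
$$
d_\Sigma(x,\Theta_{vw}x)<332h<R/20.
$$
The uniqueness statement shows that $\Theta_{vw}$ is injective. It also shows that
\begin{equation}\label{eqcocycle}
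\Theta_{wv}\Theta_{vw}=\mathrm{id},\qquad
\Theta_{vw}\Theta_{uv}=\Theta_{uw}\ \mbox{ for triangles $uvw$ of $T$},
\end{equation}
wherever the left hand sides are defined. If $x'=\Theta_{vw}x$ is regular, then we apply (1) for both $x$ and $x'$ on
$D(x,25h)$. With (4) we get $|E_x-E_{x'}|\leq C\delta_k\leq\sqrt{\delta_k}$ for large $k$. By the choice of $\tau$, all
but $o(M_k)$ elements of $X_v$ are therefore mapped into $X_w$. In particular the numbers $\#X_v$ agree up to $o(M_k)$.

\medskip\noindent
{\bf Step 4:} {\em A closed family of markers.} Put $Y_k=X_{v_0}$. Composing the transition maps along an edge loop
at $v_0$, we get an injection into $Y_k$ defined on all but $o(\#Y_k)$ points of $Y_k$. We extend it to a permutation.
By (\ref{eqcocycle}), homotopic loops give permutations which differ on $o(\#Y_k)$ points. Fix a nonprincipal
ultrafilter $\omega$, and let ${\cal S}$ be the quotient of $\prod_k{\rm Sym}(Y_k)$ by the sequences whose proportion of
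moved points tends to zero along $\omega$. We have constructed a homomorphism $\pi_1(T)\to{\cal S}$, with loops composed
from right to left. Countable subgroups of ${\cal S}$ are sofic, by Elek and Szab\'o \cite[Theorem 1]{ES}. So the image is
finite.

Let $\widetilde T\to T$ be the finite covering associated with the kernel, and fix a rooted spanning tree of
$\widetilde T$, with root over $v_0$. For all but $o(\#Y_k)$ points $y\in Y_k$, transport along the tree gives a marker
$y_{\tilde v}\in X_v$ for each vertex $\tilde v$ over $v$. Any edge $\tilde v\tilde w$ closes up to a loop in the kernel.
Hence $\Theta_{vw}y_{\tilde v}=y_{\tilde w}$, except for a proportion of points $y$ which tends to zero along $\omega$. For
infinitely many $k$ we can thus choose $y$ such that this holds for all edges. The family ${\cal F}=\{y_{\tilde v}\}$ is then
invariant under all transition maps, and its cardinality is bounded independently of $k$.

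\medskip\noindent
{\bf Step 5:} {\em Conclusion.} The set $\Sigma^*=\{y:d_\Sigma(y,{\cal F})\leq40h\}$ is nonempty and closed. Suppose that
$d_\Sigma(y,x)<41h$ for some $x=y_{\tilde v}\in{\cal F}$. Then $|f(y)-v|<49h$, and $\dist(f(y),E_x)\leq\delta_k\leq\tau_0$ by
(1). By (\ref{eqtrap}) there is a vertex $w$ with $|f(y)-w|<2h$. As $|v-w|<51h$, it is equal or adjacent to $v$. So
${\cal F}$ contains a $w$-marker $x'\in D(x,R/5)$, and (2) gives $d_\Sigma(y,x')\leq30h$. This shows that $\Sigma^*$ is open,
hence $\Sigma^*=\Sigma_k$. By (4) we get $M_k\leq C\,\#{\cal F}$, contradicting $M_k\to\infty$. \kasten

{\em Proof of Theorem \ref{thmtopology}. }We adapt the argument of Chern and Lashof. Choose $\varphi\in C^2(\R^n)$ with
$\nabla\varphi=-2\nu$ on $S$, by cutting off $-2d_S$. For $|\xi|<1$ the function
$g_\xi=(\varphi-\langle\xi,\cdot\rangle)\circ f$ has $\partial_\nu g_\xi<0$ on $\partial\Sigma$. Its critical points are given by
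$\xi=\nabla\varphi(f(x))+y$ with $y$ normal at $x$, which forces $|y|\leq C$. The Jacobian of
$(x,y)\mapsto\nabla\varphi(f(x))+y$ is $|\det(D^2\varphi|_{T_x\Sigma}-A_y)|$, and the matrix is the Hessian of $g_\xi$. By Sard's
theorem, (M) and the area formula,
$$
b(\Sigma)\leq C\int_\Sigma(1+|A|)^m\,d\mu\leq C\Big(|\Sigma|+\int_\Sigma|A|^p\,d\mu\Big).
$$
Now use (\ref{eqmain}) or (\ref{eqKM}). \kasten

For the converse in Theorem \ref{thmarea} we use a folding construction. Fix a smooth function $\beta:\R\to[0,1]$ with
$\beta=1$ on $(-\infty,\frac12]$ and $\beta=0$ on $[\frac34,\infty)$. Let $\chi:X\to[0,1]$ be a smooth function on a manifold,
with a regular value $c\in(0,\frac12)$. Then
\begin{equation}\label{eqfold}
X_\chi=\{(x,u)\in X\times\R:\chi(x)=c+u^2\}\to X\times\R,\qquad(x,u)\mapsto\big(x,u\beta(\chi(x))\big),
\end{equation}
is an immersion. Indeed $X_\chi$ is a graph over $X$ where $u\neq0$, and near $u=0$ the map is the inclusion. Over $\{\chi=1\}$
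it consists of two copies of this set, at height zero.

\medskip
{\em Proof of Theorem \ref{thmarea}, (a) implies (b). }Let $\Delta$ be an orthogonal slice, and assume first that $p<m$. Apply
(\ref{eqfold}) to a radially increasing function on $\R^m$ with $\chi(0)=0$ and $\chi=1$ outside the unit ball. This gives a
neck in $\R^{m+1}$ joining two copies of $\R^m\setminus B_1(0)$. Scaled by the factor $r$ it has energy $Cr^{m-p}$. We join $k$
copies of $\overline\Delta$ by $k-1$ such necks, at distinct points of $\Delta\cap\Omega$. For small $r$ the result is a connected
surface in ${\bf S}^m_\perp(\Omega)$, with area at least $k|\Delta|/2$ and energy at most one. So (a) fails.

Now let $p\geq m$, and assume that $\pi_1(\Delta)$ has an infinite sofic quotient $Q$. Lemma \ref{lemchart} in the appendix
provides a smooth model $M$ of $\overline\Delta$ with a collar coordinate $t$, maps $\Phi,Z$, and a constant $\kappa$. Triangulate
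$M$, and let $(\zeta_v)$ be a smooth partition of unity subordinate to the open stars of the vertices, independent of $t$ near
$\partial M$. Choose $c\in(0,\frac12)$ which is a regular value of all partial sums $\chi_I=\sum_{v\in I}\zeta_v$.

\medskip\noindent
{\bf Step 1:} {\em An approximate covering.} A spanning tree with root $v_0$ determines elements $g_{vw}=g_{wv}^{-1}\in Q$ for the
oriented edges, with $g_{vw}g_{uv}=g_{uw}$ for all triangles. Their products along edge loops at $v_0$ exhaust $Q$. With
$\Theta_k$ as in Definition \ref{defsofic}, put $\Theta_{vw}=\Theta_k(g_{vw})$ for one orientation of each edge, and
$\Theta_{wv}=\Theta_{vw}^{-1}$. Let $T_k$ be the complex with vertices $(v,y)$, $y\in Y_k$, in which points $(v_i,y_i)$ span a
simplex if the $v_i$ are distinct and span a simplex of $M$, and $y_j=\Theta_{v_iv_j}y_i$ for all $i\neq j$. Let $q:T_k\to M$ be
the projection.

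Call $(v,y)$ {\em complete} if $\Theta_{uw}\Theta_{vu}y=\Theta_{vw}y$ for all triangles $vuw$. Then $q$ maps its open star
homeomorphically onto the open star of $v$. Call a vertex {\em inner} if it is complete and so are all its neighbors. By Definition
\ref{defsofic}, only $o(\#Y_k)$ vertices are not inner. The union $X$ of the open stars of complete vertices is a manifold with
boundary, and we pull back the smooth structure by the local homeomorphism $q:X\to M$. For each complete vertex $(v,y)$, lift
$\zeta_v$ to its star and extend by zero. Let $\chi$ be the sum of these functions. It is smooth and has compact support in $X$.
On the star of a complete vertex it equals $\chi_I\circ q$ for some $I$, and on the star of an inner vertex it equals one.

\medskip\noindent
{\bf Step 2:} {\em The surfaces.} Since $\partial_t\chi=0$ on $\partial X$, the set $\Sigma_k=X_\chi$ is a compact manifold with
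boundary, and $(\partial_t,0)$ is tangent to it along the boundary. For $\ve>0$ define
$$
f(x,u)=\Phi\big(q(x),\ve\kappa\,u\beta(\chi(x))\big)+\ve\beta(\chi(x))\,Z(q(x)).
$$
There are only finitely many functions $\chi_I$. Hence we can fix $\ve$, independently of $k$, such that
$(x,s)\mapsto\Phi(q(x),s)+\ve\beta(\chi(x))Z(q(x))$ is an immersion for $|s|\leq\ve$. By (\ref{eqfold}), $f$ is a $C^2$ immersion.
Lemma \ref{lemchart} shows that it takes values in $\overline\Omega$, and that $f\in S$ and $df(\partial_t,0)=\nu$ on
$\partial\Sigma_k$. Thus $\Sigma_k\in{\bf S}^m_\perp(\Omega)$.

Over the star of an inner vertex, $\Sigma_k$ consists of two flat pieces. Over any other star, $f$ is a restriction of one of
finitely many $C^2$ immersions of the compact manifolds $M_{\chi_I}$. It follows that
\begin{equation}\label{eqsmallenergy}
\int_{\Sigma_k}|A|^p\,d\mu=o(\#Y_k).
\end{equation}

\noindent
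{\bf Step 3:} {\em Most components are large.} Let $a_0>0$ be the area of $\Phi(\cdot,0)$ on the star of $v_0$. Assume that
(\ref{eqmain}) holds, and choose an integer $L\geq2C/a_0$. As $Q$ is infinite, there are $L$ edge loops at $v_0$ with distinct
products in $Q$. For all but $o(\#Y_k)$ points $y$, their lifts starting at $(v_0,y)$ pass only through inner vertices and have
distinct endpoints. For such $y$, the sheet $u>0$ over the star of $(v_0,y)$ lies in a component of $\Sigma_k$ of area at least
$La_0\geq2C$. For large $k$, the components of area at least $2C$ therefore have total area at least $\frac12a_0\#Y_k$. But by
(\ref{eqmain}) each of them has area at most $2C$ times its energy. This contradicts (\ref{eqsmallenergy}). \kasten

\section{Minimizers in All Dimensions}

{\em Proof of Theorem \ref{thmexistence}. }For $p<m$, small round spheres show that the infimum is zero. By (K3) it is attained
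exactly if there is an orthogonal slice. Let $p\geq m$. The inequality $\varkappa_{m,m}(\Omega)<\beta_m$ is Lemma \ref{lemcomparison}
below. For existence we follow the scheme of \cite[Section 5]{KM}. An orthogonal slice is a minimizer, so we assume that there is
none. Then (K4) bounds ${\bf M}(V_k)$ and ${\bf M}(\Gamma_k)$ along a minimizing sequence, and hence also the total first variations.
By (K4) and Allard's compactness theorem \cite[6.4]{All}, a subsequence converges to some $V\in{\bf ICV}^m_\perp(\Omega)$ with
$\int|B|^p\,dV\leq\varkappa_{m,p}(\Omega)$.

Suppose that $V=0$, so that ${\bf M}(V_k)\to0$. Then Lemma \ref{lemcollapse} gives $\liminf\int|B_k|^m\,dV_k\geq\beta_m$. For $p=m$
this contradicts Lemma \ref{lemcomparison}. For $p>m$ it contradicts H\"older's inequality, by which $\int|B_k|^m\,dV_k\to0$.
\kasten

The comparison surface is a perturbed half sphere, as in \cite[Lemma 5.1]{KM}. We use (K5) to avoid the loss of a derivative.

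\begin{lemma}\label{lemcomparison}
There is a surface $\Sigma\in{\bf S}^m_\perp(\Omega)$ with $\int_\Sigma|B|^m\,d\mu<\beta_m$.
\end{lemma}

{\em Proof. }Place the origin at a point where $S$ touches an enclosing sphere. Near this point we may write
$\Omega=\{(z,t)\in\R^{n-1}\times\R:t>u(z)\}$, where $u(0)=0$, $Du(0)=0$, and $q(z)=\frac12D^2u(0)(z,z)$ is positive definite. The
domain $\lambda^{-1}\Omega$ is described in the same way by $u_\lambda(z)=\lambda^{-1}u(\lambda z)$, and
$u_\lambda=\lambda q+o(\lambda)$ in $C^2$ on bounded sets. On the half sphere
$\Sp^m_+=\{(z,t):z\in\R^m\subset\R^{n-1},\ t\geq0,\ |z|^2+t^2=1\}$ define
$$
f_\lambda(z,t)=\big(z-{\cal R}(Du_\lambda)(z,t),\ t+u_\lambda(z)\big).
$$
At $t=0$ we have $f_\lambda=(z,u_\lambda(z))$ and $\partial_tf_\lambda=(-Du_\lambda(z),1)$, so the boundary condition holds. Moreover
$u_\lambda(z-{\cal R}(Du_\lambda))\leq u_\lambda(z)+C\lambda^2t$. Hence $\lambda f_\lambda\in{\bf S}^m_\perp(\Omega)$ for small
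$\lambda>0$. As the mollifier is even, ${\cal R}(Dq)=tDq$, and (K5) yields
$$
f_\lambda=\mathrm{id}+\lambda X+o(\lambda)\ \mbox{ in }C^2,\qquad X=(-tDq(z),q(z)).
$$
The functional ${\cal E}(f)=\int|A|^m\,d\mu$ is scale invariant and differentiable on $C^2$ immersions. Its value on $\Sp^m_+$ is
$2^{-m/2}\beta_m$, so it remains to show that $\delta{\cal E}(X)<0$.

The part of $X$ perpendicular to $\R^m\times\R$ does not contribute, by reflection symmetry. The radial component is
$\varphi=\langle X,(z,t)\rangle=-tq(z)$. Under the variation by $\varphi$ the shape operator $I$ changes by
$-\nabla^2\varphi-\varphi I$, and the area element by $m\varphi\,d\mu$. Including the tangential part, and noting that $e_n$ is the
interior co-normal, we obtain
$$
\delta{\cal E}(X)=m^{m/2}\int_{\Sp^m_+}\big(-\Delta\varphi+{\rm div}X^\top\big)
=m^{m/2}\int_{\Sp^{m-1}}\big(\partial_t\varphi-\langle X,e_n\rangle\big)
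=-2m^{m/2}\int_{\Sp^{m-1}}q.
$$
This is negative. \kasten

\begin{lemma}\label{lemcollapse}
If $0\neq V_k\in{\bf ICV}^m_\perp(\Omega)$ and ${\bf M}(V_k)\to0$, then $\liminf\int|B_k|^m\,dV_k\geq\beta_m$.
\end{lemma}

{\em Proof. }We may assume that the energies are bounded. Fix $r\leq r_0$. For large $k$, the second alternative of Lemma
\ref{lemdensity} holds at all points of $\spt\mu_k$. So the support is covered by at most $L$ open balls of radius $2r$ centered on
it, with $L$ independent of $r$ and $k$. A component of their union has diameter at most $4Lr$ and meets $\spt\mu_k$ in a nonempty
compact set. The restriction of $V_k$ to this set satisfies the assumptions of Theorem \ref{thmgauss}. On the support of its
boundary measure $\nu$ oscillates by at most $Cr$, hence $|\Xi|\geq(\frac12-Cr)|\Sp^{n-1}|$. With Lemma \ref{lemalgebra} we get
$$
\int|B_k|^m\,dV_k\geq\Big(\frac2m\Big)^{m/2}m^m|\Sp^m|\Big(\frac12-Cr\Big).
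$$
Now let $k\to\infty$ and then $r\searrow0$. \kasten

{\em Proof of Theorem \ref{thmgauss}. }Let $K=\spt\mu$, and note that $\spt\sigma\subset K$. The support function of $K$ is convex,
hence differentiable at almost every $\xi\in\Sp^{n-1}$. For such $\xi$, the function $\langle\xi,\cdot\rangle$ has a unique maximum point
$x(\xi)$ on $K$.

\medskip\noindent
{\bf Step 1:} {\em For any open set $O\subset\R^n$,}
\begin{equation}\label{eqlusin}
\big|\{\xi\in\Xi:x(\xi)\in O\}\big|\leq C(n)\int_O|H|^m\,d\mu.
\end{equation}
For $t>0$ and $\xi\in\Sp^{n-1}$ put
$$
j(t,\xi)=t^{-m/2}\int_{O\cap\{|P\xi|^2\leq2t|H|\}}|H|^{m/2}\,d\mu.
$$
For fixed $P$ the set $\{\xi\in\Sp^{n-1}:|P\xi|\leq\varrho\}$ has measure at most $C\varrho^m$. Hence by Fubini's theorem
\begin{equation}\label{eqfubini}
\int_{\Sp^{n-1}}j(t,\xi)\,d\xi\leq C\int_O|H|^m\,d\mu\quad\mbox{ for all }t>0.
\end{equation}
Now fix $\xi\in\Xi$ with $x(\xi)\in O$. Put $u(x)=\langle\xi,x(\xi)-x\rangle$, $w=(t-u)_+$ and $K_t=K\cap\{u<t\}$. As $t\searrow0$ the
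sets $K_t$ shrink to the point $x(\xi)$. Testing (\ref{eqfirst}) with $w\xi$ gives
\begin{equation}\label{eqcap}
\int_{K_t}|P\xi|^2\,d\mu+\int w\langle\nu,\xi\rangle\,d\sigma\leq\int w|H|\,d\mu.
\end{equation}
Since $\langle\nu,\xi\rangle$ has a positive lower bound on $\spt\sigma$, it follows that
$$
\int w\,d\|\delta V\|\leq C_\xi\int w|H|\,d\mu\leq C_\xi\|H\|_{L^m(K_t)}\|w\|_{L^{\frac m{m-1}}}.
$$
So there is $t_0=t_0(\xi)\in(0,1)$ such that for $t\leq t_0$ this term is absorbed in (\ref{eqsobolev}), and also $K_t\subset O$. The
function $F(t)=\int w\,d\mu$ is positive and Lipschitz, with $F'(t)=\mu(K_t)$ a.e. By (\ref{eqsobolev}) and H\"older's inequality,
\begin{equation}\label{eqode}
F\leq C(F')^{1/m}\int_{K_t}|P\xi|\,d\mu\quad\mbox{ for a.e. }t\leq t_0,\mbox{ where }C=C(n).
\end{equation}
Using $|P\xi|\leq1$ we first conclude that $F(t)\geq ct^{m+1}$. Next let $L_t=K_t\cap\{|P\xi|^2\leq2t|H|\}$. From (\ref{eqcap}) we have
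$$
\int_{K_t}|P\xi|^2\,d\mu\leq t\int_{K_t}|H|\,d\mu\leq t\int_{L_t}|H|\,d\mu+\frac12\int_{K_t}|P\xi|^2\,d\mu.
$$
As $m\geq2$, H\"older's inequality yields
$$
\int_{K_t}|P\xi|^2\,d\mu\leq2t\int_{L_t}|H|\,d\mu\leq2t^2\,j^{2/m}(F')^{1-2/m}.
$$
Inserting this into (\ref{eqode}) by the Cauchy-Schwarz inequality, we arrive at $F\leq Ct\,j^{1/m}F'$. Thus for $0<s<t_0$
$$
\int_s^{t_0}j(t,\xi)^{-1/m}\,\frac{dt}t\leq C\log\frac{F(t_0)}{F(s)}\leq C(m+1)|\log s|+C_\xi.
$$
Jensen's inequality for the measure $dt/t$ on $[s,t_0]$ now implies
$$
\liminf_{s\searrow0}\frac1{|\log s|}\int_s^1j(t,\xi)\,\frac{dt}t\geq c(n)>0.
$$
We integrate over $\xi$ and apply Fatou's lemma and (\ref{eqfubini}). This proves (\ref{eqlusin}).

\medskip\noindent
{\bf Step 2:} {\em The area of the Gau{\ss} image.} We use Menne's theorem \cite[Theorem 1]{Men13}. An integer rectifiable varifold
with locally bounded first variation is covered, up to a $\mu$-null set, by countably many $m$-dimensional $C^2$ submanifolds $M_i$.
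Moreover, $\mu$-a.e. on $M_i$ the mean curvature vector of $M_i$ equals the density of $-\delta V$ with respect to $\mu$. In our case
this density is $H+\frac{d\sigma}{d\mu}\nu$.

Hence there are disjoint Borel sets $K_i\subset K\cap M_i$, covering $\mu$-almost all of $K$, with the following properties. We have
$\mu\geq{\cal H}^m$ on $K_i$. At each $x\in K_i$ the set $K\cap M_i$ has density one in $M_i$, $T_xM_i=P(x)$, and the identity for the
mean curvature holds. By (\ref{eqlusin}) and the outer regularity of $\mu$, we have $x(\xi)\in\bigcup_iK_i$ for almost every
$\xi\in\Xi$.

Let $\xi\in\Xi$ with $x=x(\xi)\in K_i$. On $M_i$, the function $\langle\xi,\cdot\rangle$ is maximal at $x$ along a set of density one.
Therefore $\xi$ is normal to $M_i$ at $x$, and $A_\xi=\langle A_{M_i}(x),\xi\rangle$ is negative semidefinite. Since
$\frac{d\sigma}{d\mu}\langle\nu,\xi\rangle\geq0$, we have $0\leq-\tr A_\xi\leq-\langle H^\perp,\xi\rangle$, and hence
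$$
|\det A_\xi|\leq m^{-m}\langle-H^\perp,\xi\rangle_+^m.
$$
The left hand side is the Jacobian of the $C^1$ map $(x,\xi)\mapsto\xi$ on the unit normal bundle of $M_i$. The area formula gives
$$
|\Xi|\leq m^{-m}\int\int_{\Sp^{n-1}\cap P^\perp}\langle-H^\perp,\xi\rangle_+^m\,d\xi\,d\mu
=m^{-m}\,\frac{|\Sp^{n-1}|}{|\Sp^m|}\int|H^\perp|^m\,d\mu.
$$
In the last step we used
$\int_{\Sp^{n-m-1}}(\xi_1)_+^m\,d\xi=\pi^{\frac{n-m-1}2}\Gamma(\frac{m+1}2)/\Gamma(\frac n2)=|\Sp^{n-1}|/|\Sp^m|$. \kasten

\section{Domains with a Single Slice}

For $m\geq5$, the criterion of Theorem \ref{thmarea} involves all finitely presented groups.

\begin{proposition}\label{propsingle}
Let $m\geq5$ and let $G$ be a finitely presented group. There is a smooth bounded domain in $\R^{m+1}$ which has exactly one
orthogonal $m$-slice $\Delta$, and $\pi_1(\Delta)=G$.
\end{proposition}

{\em Proof. }Embed a finite $2$-complex with fundamental group $G$ in $\R^m$, and let $\Delta$ be a smooth regular neighborhood. By
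\cite[Theorem 8]{KM}, a $C^2$ small smooth perturbation of $\Delta$ has no orthogonal slices of dimension $m-1$, so we assume this for
$\Delta$. Write $\Delta=\{g>0\}$, where $g$ is smooth, negative outside $\overline\Delta$, and has regular value zero. Put
$\Omega=\{(z,s):s^2<g(z)\}$. Then $\nu$ is a positive multiple of $(\nabla g,-2s)$, and $\Delta\times\{0\}$ is an orthogonal slice.

Let $\Delta'$ be any orthogonal slice. If $s$ is constant on $\Delta'$, then $\nu_{m+1}=0$ on $\partial\Delta'$, so $s=0$ and
$\Delta'=\Delta\times\{0\}$. Otherwise $s$ attains its minimum over $\overline{\Delta'}$ at a boundary point, where its gradient along
$\Delta'$ is a positive multiple of $\nu$. There $\nu_{m+1}>0$, so the minimum is negative. Likewise the maximum is positive. Hence
$\Delta'\cap\{s=0\}$ is a nonempty open subset of an $(m-1)$-plane. At its boundary points $\nu$ is tangent both to $\Delta'$ and to
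$\{s=0\}$. Its components are thus orthogonal $(m-1)$-slices of $\Delta$, a contradiction. \kasten

\begin{example}{\em A recent preprint of Sandhu and Thom \cite{ST} gives a nontrivial torsion-free hyperbolic group without nontrivial
sofic quotients. Such a group is infinite and finitely presented. Granting this result, which is not used elsewhere in the paper,
Proposition \ref{propsingle} gives domains in which (\ref{eqmain}) holds for all $p\geq m$ although the orthogonal slice has infinite
fundamental group.}
\end{example}

\section{Appendix}

We construct the coordinates used in Section 4. The field $Z$ is needed because a slice may touch $S$ at interior points.

\begin{lemma}\label{lemchart}
Let $\Delta\subset E_0=z_0+P_0$ be an orthogonal slice. Let $M$ be a smooth compact manifold with a $C^2$ diffeomorphism
$\iota:M\to\overline\Delta$, and let $t\geq0$ be a smooth collar coordinate at $\partial M$. There are $\delta,\kappa\in(0,1)$, a $C^2$
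immersion $\Phi:M\times[-\delta,\delta]\to\R^n$, and a $C^2$ map $Z:M\to\R^n$ vanishing near $\partial M$, such that
\begin{itemize}
\item[{\rm(1)}] $\Phi(M\times\{0\})\subset E_0$,
\item[{\rm(2)}] $\Phi\in S$ and $\partial_t\Phi=\nu\circ\Phi$ on $\partial M\times[-\delta,\delta]$,
\item[{\rm(3)}] $\Phi(x,s)+\tau Z(x)\in\overline\Omega$ whenever $|s|\leq\kappa\tau$ and $0\leq\tau\leq\delta$.
\end{itemize}
\end{lemma}

{\em Proof. }We decrease $\delta$ several times without comment. Choose a unit vector $e\perp P_0$, and a smooth map $W:M\to P_0$ with
$\langle W,\nu\circ\iota\rangle>0$ on $\partial M$. The implicit function theorem gives a $C^2$ function $\lambda$ on
$\partial M\times[-\delta,\delta]$, vanishing at $s=0$, such that
$$
\Phi_0(x,s)=\iota(x)+se+\lambda(x,s)W(x)
$$
lies in $S$ for $x\in\partial M$. Extend $\lambda$ to $M\times[-\delta,\delta]$ with $\lambda(\cdot,0)=0$. Then $\Phi_0$ is an immersion.

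The function $\psi=\nu\circ\Phi_0-\partial_t\Phi_0$ is of class $C^1$ on $\partial M\times[-\delta,\delta]$, and $\psi(\cdot,0)\in P_0$ since
$\Delta$ is orthogonal. By (K5) and a partition of unity, there is a $C^2$ map $g$ on $M\times[-\delta,\delta]$ with $g=0$ and
$\partial_tg=\psi$ at $t=0$. Subtracting $P_0^\perp g(x,0)$ preserves these conditions, so we may assume that $g(\cdot,0)\in P_0$. For small
$\theta>0$ choose a smooth logarithmic cutoff $0\leq\alpha(t)\leq1$, with $\alpha=1$ near zero, $\alpha=0$ for $t\geq\theta$, and
$|t\alpha'|\leq\theta$. Then $\Phi=\Phi_0+\alpha g$ satisfies (1) and (2).

For $s=0$ and $t\leq\theta$ we have $D\Phi=D\Phi_0+\alpha\psi\,dt+O(\theta)$. In particular
$\partial_t\Phi=(1-\alpha)\partial_t\iota+\alpha\nu+O(\theta)$, where $\langle\partial_t\iota,\nu\rangle>0$. The other partial derivatives are
$O(\theta)$ close to those of $\Phi_0$ at $t=0$, which are linearly independent and tangent to $S$. Thus for $\theta$ and then $\delta$ small,
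$\Phi$ is an immersion and $d_S\circ\Phi$ is strictly increasing in $t\in[0,\theta]$. Outside this collar $\Phi(\cdot,0)=\iota$ takes values
in $\overline\Omega$.

The set $T_0=\{x\in M\setminus\partial M:\Phi(x,0)\in S\}$ is compact and disjoint from $\{t\leq\theta\}$. Choose $Z$ vanishing on
$\{t\leq\theta/2\}$, with $\langle Z,\nu\circ\iota\rangle\geq1$ on $T_0$. On $\{t\leq\theta/2\}$, claim (3) follows from the monotonicity in $t$.
In a neighborhood of $T_0$ we have, for small $s$ and $\tau\geq0$,
$$
d_S(\Phi(x,s)+\tau Z(x))\geq d_S(\Phi(x,0))+\tfrac\tau2-C|s|,
$$
which gives (3) for small $\kappa$. On the rest of $M$ the function $d_S\circ\Phi(\cdot,0)$ has a positive lower bound, and (3) holds for
small $\delta$. \kasten

\begin{thebibliography}{99}
\small
\bibitem{All} W.~K. Allard, On the first variation of a varifold, Ann. of Math. 95 (1972), 417--491.
\bibitem{Alm} F. Almgren, Optimal isoperimetric inequalities, Indiana Univ. Math. J. 35 (1986), 451--547.
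\bibitem{BK} V. Bangert and E. Kuwert, An area bound for surfaces in Riemannian manifolds, J. Differential Geom. (2025).
\bibitem{Che} B.-Y. Chen, On the total curvature of immersed manifolds I, Amer. J. Math. 93 (1971), 148--162.
\bibitem{CL} S.-S. Chern and R.~K. Lashof, On the total curvature of immersed manifolds, Amer. J. Math. 79 (1957), 306--318.
\bibitem{ES} G. Elek and E. Szab\'o, Hyperlinearity, essentially free actions and $L^2$-invariants. The sofic property, Math. Ann. 332 (2005), 421--441.
\bibitem{GWZ} R. Gao, Z. Wang and M. Zhu, Compactness of branched conformal immersions with free boundary, arXiv:2611.25720.
\bibitem{Gro} M. Gromov, Endomorphisms of symbolic algebraic varieties, J. Eur. Math. Soc. 1 (1999), 109--197.
\bibitem{Hut} J.~E. Hutchinson, Second fundamental form for varifolds and the existence of surfaces minimising curvature, Indiana Univ. Math. J. 35 (1986), 45--71.
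\bibitem{JR} A. Jankowski and R. Rubinsztein, Functions with non-degenerate critical points on manifolds with boundary, Comment. Math. Prace Mat. 16 (1972), 99--112.
\bibitem{KM} E. Kuwert and M. M\"uller, Curvature varifolds with orthogonal boundary, J. London Math. Soc. 110 (2024), e12976; arXiv:2203.08045.
\bibitem{KZ} E. Kuwert and X. Zhang, Curvature varifolds with given oriented boundary, arXiv:2611.32962.
\bibitem{Man} C. Mantegazza, Curvature varifolds with boundary, J. Differential Geom. 43 (1996), 807--843.
\bibitem{Men13} U. Menne, Second order rectifiability of integral varifolds of locally bounded first variation, J. Geom. Anal. 23 (2013), 709--763.
\bibitem{Men23} U. Menne, A sharp lower bound on the mean curvature integral with critical power for integral varifolds, arXiv:2310.01754.
\bibitem{MS} J.~H. Michael and L.~M. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$, Comm. Pure Appl. Math. 26 (1973), 361--379.
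\bibitem{Mil} J. Milnor, Morse Theory, Princeton University Press, 1963.
\bibitem{Mon} A. Mondino, Existence of integral $m$-varifolds minimizing $\int|A|^p$ and $\int|H|^p$, $p>m$, in Riemannian manifolds, Calc. Var. 49 (2014), 431--470.
\bibitem{ST} H. Sandhu and A. Thom, An example of a non-sofic hyperbolic group, arXiv:2610.24836.
\bibitem{San19} M. Santilli, The spherical image of singular varieties of bounded mean curvature, arXiv:1903.10379.
\bibitem{San26} M. Santilli, The optimal isoperimetric inequality for varifolds, arXiv:2609.24716.
\bibitem{WZ} G. Wang and X. Zhang, Varifolds with capillary boundary, arXiv:2503.19052.
\bibitem{Wei} B. Weiss, Sofic groups and dynamical systems, Sankhy\=a Ser. A 62 (2000), 350--359.
\end{thebibliography}

\end{document}
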